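\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\Q{\mathsf{Q}}
\def\B{\mathsf{B}}
\def\D{\mathfrak{D}}
\def\pp{\mathfrak{p}}
\def\hy{\widehat{y}}

\title[Saturation is not invariant under mutation]{Saturation of $F$-polynomials is not invariant under quiver mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fei conjectured that every lattice point in the Newton polytope of the $F$-polynomial of a cluster variable is the exponent of a non-zero term, and proved this for acyclic quivers. We disprove the conjecture (Figure \ref{fig: main}). It fails for each of Muller's mutation-acyclic triangles without a maximal green sequence, and it fails somewhere in every connected mutation-infinite class with at least four vertices. The proof extends to first order Muller's comparison of the scattering diagrams of a quiver and an induced subquiver. This shows that a theta function of the subquiver occurs as a coefficient of a cluster variable.
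\end{abstract}

\maketitle

\begin{figure}[ht]
\begin{tikzpicture}
\begin{scope}[yshift=.7cm]
 \node[circle,draw,inner sep=2pt] (1) at (90:1.1) {$1$};
 \node[circle,draw,inner sep=2pt] (2) at (-30:1.1) {$2$};
 \node[circle,draw,inner sep=2pt] (3) at (210:1.1) {$3$};
 \draw[->] (1) to[bend left=12] (2); \draw[->] (1) to[bend right=12] (2);
 \draw[->] (2) to[bend left=12] (3); \draw[->] (2) to[bend right=12] (3);
 \draw[->] (3) to[bend left=22] (1); \draw[->] (3) to (1); \draw[->] (3) to[bend right=22] (1);
\end{scope}
\begin{scope}[xshift=4cm]
 \draw[fill=black!8] (0,0)--(0,2)--(4,2)--cycle;
 \foreach \i/\j/\v in {0/0/1,0/1/2,1/1/2,0/2/1,1/2/4,2/2/6,3/2/4,4/2/1}
  \node[circle,draw,fill=white,inner sep=1.5pt] at (\i,\j) {$\v$};
 \node[circle,draw=red,text=red,thick,fill=white,inner sep=1.5pt] at (2,1) {$0$};
\end{scope}
\end{tikzpicture}
\caption{The quiver $\Q_{2,2,3}$, and the coefficients of $y_1^jy_2y_3^i$ in its $F$-polynomial with $g$-vector $(0,-1,0)$. The exponent $i$ increases to the right and $j$ increases upward, both from $0$.}
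\label{fig: main}
\end{figure}

\section{Quivers and $F$-polynomials}

\subsection{$g$-seeds}

We use the conventions of \cite{Mul16}. Quivers have vertices $1,\dots,r$ and have no loops or 2-cycles. The exchange matrix of a quiver $\Q$ is
\[ \B_{ij}=\#(j\to i)-\#(i\to j). \]
Sums and products over arrows are taken with multiplicity. A quiver is \textbf{mutation-acyclic} if its mutation class contains an acyclic quiver, and \textbf{mutation-infinite} if that class is infinite.

A \textbf{$g$-seed} consists of a quiver and a basis $g_1,\dots,g_r$ of $\ZZ^r$. The dual basis is written $c_1,\dots,c_r$. The vertex $k$ is \textbf{green} if $c_k\in\NN^r$ and \textbf{red} if $-c_k\in\NN^r$. Mutation at $k$ mutates the quiver and replaces $g_k$ by
\[ -g_k+\sum_{j\to k}g_j\quad\text{if $k$ is green},\qquad -g_k+\sum_{k\to j}g_j\quad\text{if $k$ is red}. \]
We only consider $g$-seeds obtained by mutation from the initial one, which has quiver $\Q$ and the standard basis $g_k=e_k$. In these, each vertex is green or red \cite{DWZ10}.

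A \textbf{green-to-red sequence} is a sequence of mutations from the initial $g$-seed to one in which all vertices are red. It is a \textbf{maximal green sequence} if it only mutates green vertices; see \cite{KD20} for a survey.

\begin{thm}[{\cite[Prop.~2.10, Lemma 2.20]{BDP14}, \cite[\S3]{Mul16}}]\label{thm: g2r}
Every mutation-acyclic quiver has a green-to-red sequence. The $g$-vectors at the end of any green-to-red sequence are $-e_1,\dots,-e_r$, in some order.
\end{thm}

\subsection{$F$-polynomials}

Each vertex $k$ of a $g$-seed carries an \textbf{$F$-polynomial} $F_k\in\ZZ[y_1,\dots,y_r]$, introduced in \cite{FZ07}. In the initial $g$-seed these all equal $1$. Mutation at $k$ replaces $F_k$ by the polynomial $F_k'$ with
\begin{equation}\label{eq: F}
F_kF_k'=\begin{cases}
\prod_{j\to k}F_j+y^{c_k}\prod_{k\to j}F_j&\text{if $k$ is green},\\[3pt]
y^{-c_k}\prod_{j\to k}F_j+\prod_{k\to j}F_j&\text{if $k$ is red}.
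\end{cases}
\end{equation}
An $F$-polynomial is determined by $\Q$ and by its $g$-vector $g$, so we denote it by $F_{\Q,g}$. The corresponding cluster variable with principal coefficients is
\[ x^gF_{\Q,g}(\hy_1,\dots,\hy_r),\qquad\text{where } \hy_i=x^{\B e_i}y_i. \]

\begin{lemma}\label{lemma: sub}
Every $F$-polynomial of an induced subquiver of $\Q$ is an $F$-polynomial of $\Q$.
\end{lemma}

\begin{proof}
Mutate only at the vertex set $V$ of the subquiver. Mutation at $k$ negates $c_k$, and adds to each other $c_j$ a multiple of $c_k$ which depends only on the color of $k$ and the arrows between $j$ and $k$. By induction, the $c$-vectors of the vertices in $V$ are those of the subquiver, extended by zero. The vertices outside $V$ keep the $F$-polynomial $1$. Hence \eqref{eq: F} is the same recursion for both quivers.
\end{proof}

\subsection{Saturation}

The \textbf{support} of a polynomial is the set of exponents of its non-zero terms, and its \textbf{Newton polytope} is the convex hull of the support. A \textbf{hole} is a lattice point of the Newton polytope which is not in the support. A polynomial without holes is \textbf{saturated}.

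Many positive polynomials in algebraic combinatorics are saturated \cite{MTY19}. For such a polynomial, linear inequalities alone decide which monomials occur. Fei proposed that cluster variables behave in this way.

\begin{conj}[Fei \cite{Fei23}]\label{conj: sat}
For every quiver $\Q$, the $F$-polynomial of every cluster variable is saturated.
\end{conj}

Fei proved the conjecture for acyclic $\Q$. Mattoo and Sherman-Bennett proved saturation results for cluster variables of types $A$ and $D$ \cite{MSB22}, and Lee, Li and Schiffler described the Newton polytopes of cluster variables in rank 3 \cite{LLS20}. Supports which are not convex are familiar from the greedy elements in rank 2 \cite{LLZ14}, but the elements in question are not cluster variables.

Li and Pan have announced an affirmative answer to Fei's conjecture on Newton polytopes \cite{LP22}. Our examples are incompatible with any such assertion about saturation. For this reason, Section \ref{section: hand} verifies the smallest one a second time, using only \eqref{eq: F}. We make no claim about Fei's companion conjecture, that the terms with coefficient $1$ are exactly the vertices of the Newton polytope.

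\subsection{Deleting a vertex}

Gross, Hacking, Keel and Kontsevich attach a \emph{theta function} to each quiver $\Q$ and each $\theta\in\ZZ^r$ \cite{GHKK}. It has the form $x^\theta T_{\Q,\theta}(\hy)$, for a power series $T_{\Q,\theta}$ with constant term $1$. A definition is given in Section \ref{section: theta}. Cluster variables are theta functions, but in general there are many others. Our main tool finds some of these others inside cluster variables.

\begin{thm}\label{thm: slice}
Suppose that $\Q$ has a green-to-red sequence. Let $\Q^\dagger$ be obtained from $\Q$ by deleting a vertex $w$, and let $\theta=(\B_{iw})_{i\neq w}$. Then
\[ F_{\Q,-e_w}\equiv 1+y_w\,T_{\Q^\dagger,\theta}\pmod{y_w^2}. \]
\end{thm}

Muller showed that setting $y_w=0$ turns the scattering diagram of $\Q$ into the pullback of the scattering diagram of $\Q^\dagger$ \cite{Mul16}. We prove Theorem \ref{thm: slice} in Section \ref{section: proofs} by setting $y_w^2=0$ instead.

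\begin{rem}
The principle that broken lines can be read off from walls which are linear in an extra variable is not new. Versions of it appear in \cite{CPS24} and \cite{CM20}, and in terms of framed representations in \cite{Bri17}. The point here is that a green-to-red sequence turns this principle into a statement about a cluster variable.
\end{rem}

\section{Saturated and unsaturated $F$-polynomials}

\subsection{Acyclic quivers}

The $F$-polynomials of an acyclic quiver are those of its indecomposable rigid representations \cite{CK06}, together with $1$. Fei's theorem on rigid representations therefore gives the following.

\begin{thm}[\cite{Fei23}]\label{thm: acyclic}
If $\Q$ is acyclic, then every $F_{\Q,g}$ is saturated.
\end{thm}

\subsection{Quivers with $2$ vertices}

Let $\Q_c$ be the quiver with $c$ arrows from $1$ to $2$. Its cluster variables are covered by Theorem \ref{thm: acyclic}, but its other theta functions need not be saturated.

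\begin{lemma}\label{lemma: rank2}
Let $p,q$ be integers with $0<p<c$ and $0<q<c$. Then
\[ T_{\Q_c,(p,-q)}=1+\sum_{j=1}^q\binom{q}{j}\,y_2^j\,(1+y_1)^{cj-p}. \]
\end{lemma}

Theta functions in rank 2 are greedy elements \cite{CGM+17}, so this could be extracted from \cite{LLZ14}. We give a short direct proof in Section \ref{section: rank2proof}. The feature which matters is the term $1$. The degree in $y_1$ is $cj-p$ for $j\geq1$, while for $j=0$ it is $0$ rather than $-p$. This puts a dent in the support.

\subsection{Quivers with $3$ vertices}

Let $\Q_{a,b,c}$ have $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $3\to1$. Suppose that $a,b,c\geq2$. By \cite{BBH11}, this quiver is mutation-acyclic exactly when
\begin{equation}\label{eq: markov}
a^2+b^2+c^2-abc>4.
\end{equation}
These are the quivers which Muller used to show that a mutation can destroy all maximal green sequences \cite{Mul16}. After rotating the labels, we may assume that $c\geq\max(a,b)$.

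\begin{thm}\label{thm: main}
Let $2\leq a,b\leq c$ satisfy \eqref{eq: markov}, and let $\Q=\Q_{a,b,c}$. Then
\begin{equation}\label{eq: main}
F_{\Q,-e_2}\equiv 1+y_2\left(1+\sum_{j=1}^a\binom aj\,y_1^j\,(1+y_3)^{cj-b}\right)\pmod{y_2^2}.
\end{equation}
This polynomial has at least $\frac12\big(ab-a-b+\gcd(a,b)\big)\geq1$ holes.
\end{thm}

\begin{proof}
First, $c>\max(a,b)$. Indeed, if $c=a$, then the left side of \eqref{eq: markov} is
\[ b^2-(b-2)c^2\leq b^2(3-b)\leq4, \]
and the case $c=b$ is symmetric.

By Theorem \ref{thm: g2r}, $\Q$ has a green-to-red sequence, so Theorem \ref{thm: slice} applies with $w=2$. The subquiver $\Q^\dagger$ has $c$ arrows from $3$ to $1$, and $\B_{32}=b$, $\B_{12}=-a$. Lemma \ref{lemma: rank2}, with $(p,q)=(b,a)$ and with $(y_3,y_1)$ in place of $(y_1,y_2)$, gives \eqref{eq: main}.

Consider the monomials $y_1^jy_2y_3^i$. By \eqref{eq: main}, those with $(j,i)=(0,0)$, $(a,0)$ and $(a,ac-b)$ occur. Hence the Newton polytope contains the exponent of every such monomial with
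\[ 1\leq j\leq a,\qquad 0\leq i\leq cj-\tfrac{bj}{a}. \]
However, these monomials occur only when $i\leq cj-b$. The number of holes is therefore at least
\[ \sum_{j=1}^a\left\lfloor b-\frac{bj}{a}\right\rfloor=\sum_{k=0}^{a-1}\left\lfloor\frac{bk}{a}\right\rfloor=\frac{(a-1)(b-1)+\gcd(a,b)-1}{2}. \]
This is positive because $a,b\geq2$.
\end{proof}

Together with Theorem \ref{thm: acyclic}, this gives the statement in the title.

\begin{coro}\label{coro: main}
Conjecture \ref{conj: sat} is false. If $a,b,c\geq2$ satisfy \eqref{eq: markov}, then $\Q_{a,b,c}$ has an $F$-polynomial which is not saturated, although it is mutation equivalent to a quiver all of whose $F$-polynomials are saturated.
\end{coro}

\subsection{A check by hand}\label{section: hand}

The smallest case is $\Q_{2,2,3}$. Put $s=1+y_2$ and
\begin{align*}
A&=1+s^2y_3,\\
C&=1+2sy_3+s^3y_3^2,\\
G&=1+(2s+1)y_3+3s^2y_3^2+s^4y_3^3,\\
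H&=1+(2s+2)y_3+(3s^2+3s)y_3^2+4s^3y_3^3+s^5y_3^4.
\end{align*}
Expanding both sides proves the identities
\begin{equation}\label{eq: ids}
\begin{aligned}
A^2+y_2&=sC,& C^2+y_2^2y_3&=AG,\\
G+y_2y_3A&=(1+sy_3)C,\qquad& G^2+y_2^3y_3^2&=CH.
\end{aligned}
\end{equation}
Now mutate at $2,3,1,2,3,2$, which is the green-to-red sequence pictured in \cite{Mul16}. In each row below, the $c$-vector and the arrows are those just before the mutation.
\[
\begin{array}{c|c|c|c|c|c}
k&c_k&j\to k&k\to j&\text{new }g_k&\text{new }F_k\\\hline
2&(0,1,0)&1,1&3,3&(2,-1,0)&s\\
3&(0,0,1)&1&2,2&(1,0,-1)&A\\
1&(1,2,1)&3&\text{none}&(0,0,-1)&A+y_1y_2^2y_3\\
2&(0,-1,0)&\text{none}&3,3&(0,1,-2)&C\\
3&(1,0,0)&1&2,2&(-1,0,0)&1+y_1G\\
2&(0,1,0)&1,1&3,3&(0,-1,0)&F
\end{array}
\]
The fourth and fifth rows use the first two identities in \eqref{eq: ids}. The last row gives
\[ F=\frac{(A+y_1y_2^2y_3)^2+y_2(1+y_1G)^2}{C}=s+2y_1y_2(1+sy_3)+y_1^2y_2H. \]
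The monomials $y_2$ and $y_1^2y_2y_3^4$ occur in $F$. Their geometric mean $y_1y_2y_3^2$ does not, because the coefficient of $y_1$ has degree $1$ in $y_3$. Setting $s=1$ in the last two terms recovers Figure \ref{fig: main} and agrees with \eqref{eq: main}.

\section{Weaker forms of saturation}

This section shows that several natural weakenings of Conjecture \ref{conj: sat} also fail.

\subsection{Powers and gaps}

One might hope that holes disappear after raising to a large power, or that long runs of consecutive holes cannot occur.

\begin{prop}
Let $F=F_{\Q,-e_2}$ be as in Theorem \ref{thm: main}.
\begin{enumerate}
\item No power $F^N$ with $N\geq1$ is saturated.
\item If $a=b$, then there is a segment whose endpoints lie in the support of $F$ and whose $a-1$ interior lattice points are all holes.
\end{enumerate}
\end{prop}

\begin{proof}
Write \eqref{eq: main} as $F\equiv1+y_2T$. Then $F^N\equiv1+Ny_2T\pmod{y_2^2}$, so the holes found for $F$ are also holes of $F^N$.

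For (2), take the exponents $(j,1,(c-1)j)$ with $0\leq j\leq a$. The first lies in the support. For $j\geq1$, the condition for lying in the support is $(c-1)j\leq cj-a$, which holds only when $j=a$.
\end{proof}

For any $a\geq2$, the choice $b=a$ and $c=a^2$ satisfies \eqref{eq: markov}. Runs of holes can therefore be arbitrarily long.

\subsection{Mutation classes}

One might also hope that the counterexamples are confined to a few special mutation classes.

\begin{thm}\label{thm: classes}
Let $\Q$ be a connected mutation-infinite quiver. Suppose that $\Q$ has at least four vertices, or that it is mutation-acyclic. Then some quiver mutation equivalent to $\Q$ has an $F$-polynomial which is not saturated.
\end{thm}

\begin{proof}
Warkentin proved that every connected mutation-infinite quiver is mutation equivalent to a \emph{fork} \cite[Theorem 3.2]{War14}. We need three properties of a fork: any two of its vertices are joined by at least two arrows, it is not acyclic, and it becomes acyclic after deleting a suitable vertex $v$.

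Quivers with at most two vertices are mutation-finite. If $\Q$ has three vertices, then it is mutation-acyclic by hypothesis. The fork is then a mutation-acyclic $\Q_{a,b,c}$ with $a,b,c\geq2$, and Corollary \ref{coro: main} applies.

Otherwise, choose three vertices of the fork other than $v$. They can be named so that there are $b$ arrows $i\to k$, $a$ arrows $k\to j$ and $e$ arrows $i\to j$, with $a,b,e\geq2$. After mutating at $k$, these vertices induce a copy of $\Q_{a,b,ab+e}$. This quiver is mutation-acyclic by construction. Apply Corollary \ref{coro: main} and Lemma \ref{lemma: sub}.
\end{proof}

In particular, let $\Q$ be a connected acyclic quiver with at least three vertices which is neither Dynkin nor extended Dynkin. Such a quiver is mutation-infinite \cite{BR06}, so the conclusion of Theorem \ref{thm: acyclic} always fails elsewhere in its mutation class.

\begin{rem}
Two kinds of connected quivers are not covered by Theorem \ref{thm: classes}: mutation-finite quivers, and quivers with three vertices which are not mutation-acyclic. We do not decide whether Conjecture \ref{conj: sat} holds for them.
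\end{rem}

\subsection{Cluster variables without coefficients}

Setting every $y_i$ equal to $1$ sends the term $y^n$ of $F_{\Q,g}$ to $x^{g+\B n}$. If $\B$ is singular, this can merge terms and fill holes. If $\det\B\neq0$, then the map $n\mapsto g+\B n$ is injective. Each hole of $F_{\Q,g}$ then gives a hole of the coefficient-free cluster variable, and that hole lies in the coset $g+\B\ZZ^r$.

For example, add to $\Q_{2,2,3}$ a vertex $4$ and a single arrow $4\to1$. The exchange matrix has determinant $4$. By Lemma \ref{lemma: sub}, this quiver has a coefficient-free cluster variable which is not saturated, even relative to that coset.

\section{Scattering diagrams}

We recall what we need from \cite{GHKK}, in the form given in \cite[\S4]{Mul16}.

\subsection{Walls and path-ordered products}

Fix a quiver $\Q$, and let
\[ R=\QQ[x_1^{\pm1},\dots,x_r^{\pm1}][[y_1,\dots,y_r]]. \]
For non-zero $n\in\NN^r$, let $E_n$ be the continuous automorphism of $R$ which fixes each $y_i$ and satisfies
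\[ E_n(x^m)=(1+\hy^{\,n})^{n\cdot m/\gcd(n)}x^m. \]
A \textbf{wall} $(n,W)$ consists of such an $n$, called its \textbf{normal}, and a closed rational polyhedral cone $W$ spanning $n^\perp\subset\RR^r$. Its green side is $\{n\cdot m>0\}$ and its red side is $\{n\cdot m<0\}$.

A \textbf{scattering diagram} is a multiset of walls with only finitely many walls for each normal. Modulo a power of the ideal $(y_1,\dots,y_r)$, all but finitely many of the corresponding $E_n$ are trivial. Consider a path which crosses the remaining walls transversely, avoiding their boundaries and the intersections of non-parallel walls. Its \textbf{path-ordered product} applies, in the order of crossing, $E_n$ for each crossing from green to red and $E_n^{-1}$ for each crossing from red to green. The diagram is \textbf{consistent} if, to every order, this product depends only on the endpoints of the path. Two diagrams are \textbf{equivalent} if they have the same path-ordered products.

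\begin{thm}[{\cite[\S1]{GHKK}}]\label{thm: DQ}
There is a consistent scattering diagram $\D(\Q)$, unique up to equivalence, which consists of the \textbf{initial} walls $(e_i,e_i^\perp)$ for $1\leq i\leq r$, together with walls $(n,W)$ satisfying $\B n\notin W$.
\end{thm}

Call a point of $\RR^r$ \textbf{general} if its coordinates are linearly independent over $\QQ$. A general point lies on no wall. For general points $P$ and $P'$, write $\pp_{P,P'}$ for the automorphism of $R$ given, to every order, by a path from $P$ to $P'$ in $\D(\Q)$.

\subsection{Connection to $F$-polynomials}

\begin{thm}[{\cite[\S4]{GHKK}; see also \cite{Rea20}}]\label{thm: transport}
Let $g_1,\dots,g_r$ be the $g$-vectors of a $g$-seed. No wall of $\D(\Q)$ meets the interior of the cone which they span. If $P$ is a general point of that cone and $P_+$ is a general point of $\RR_{>0}^r$, then
\[ \pp_{P,P_+}(x^{g_k})=x^{g_k}F_{\Q,g_k}(\hy). \]
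\end{thm}

\subsection{Theta functions}\label{section: theta}

Theta functions are usually defined by counting broken lines. We use instead two properties which characterize them.

\begin{defn}
A \textbf{theta family} for $\theta\in\ZZ^r$ assigns to each general point $P$ a series $T_P\in\QQ[[y_1,\dots,y_r]]$ with constant term $1$, subject to the following conditions.
\begin{itemize}
\item[(T1)] $\pp_{P,P'}\big(x^\theta T_P(\hy)\big)=x^\theta T_{P'}(\hy)$ for all general $P$ and $P'$.
\item[(T2)] For each non-zero $n\in\NN^r$, the coefficient of $y^n$ in $T_P$ vanishes for all general $P$ sufficiently close to $\theta+\B n$.
\end{itemize}
\end{defn}

\begin{lemma}
There is at most one theta family for $\theta$.
\end{lemma}

\begin{proof}
Suppose that there are two. Among the monomials which occur in their difference at some point $P$, choose $y^n$ of least total degree. Then $n\neq0$. A path-ordered product multiplies each monomial by a series with constant term $1$. By (T1) and minimality, the coefficient of $y^n$ in the difference is therefore independent of $P$. By (T2) it is zero, which is a contradiction.
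\end{proof}

Existence follows from Proposition \ref{prop: first} below, since any quiver and any $\theta$ arise there as $\Q^\dagger$ and $\theta$. By (T1), the series $T_P$ is the same for all general $P\in\RR^r_{>0}$. We denote it by $T_{\Q,\theta}$.

\begin{rem}
The theta functions of \cite[\S3]{GHKK} satisfy (T1) by \cite[Theorem 3.5]{GHKK}. They satisfy (T2) because a broken line with final exponent $m$ which ends close enough to $m$ cannot have bent. So the two definitions agree. The proofs below use only (T1) and (T2).
\end{rem}

\section{Proofs}\label{section: proofs}

\subsection{Pullbacks to first order}

Let $\Q$, $\Q^\dagger$ and $\theta$ be as in Theorem \ref{thm: slice}, except that for now we do not require a green-to-red sequence. Number the vertices so that $w=r$. Let $\pi:\RR^r\to\RR^{r-1}$ forget the last coordinate, and let $\B^\dagger$ be the exchange matrix of $\Q^\dagger$. For $n\in\NN^{r-1}$ we have
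\begin{equation}\label{eq: proj}
\pi\big(\B(n,0)\big)=\B^\dagger n,\qquad \pi\big(\B(n,1)\big)=\theta+\B^\dagger n.
\end{equation}
Call a wall of $\D(\Q)$ \textbf{vertical} if its normal has the form $(n,0)$, and \textbf{slanted} if its normal has the form $(n,1)$. All other walls act trivially modulo $y_r^2$. The vertical walls are described by Muller's pullback theorem.

\begin{thm}[{\cite[\S5.1]{Mul16}}]\label{thm: pullback}
Up to equivalence, the vertical walls of $\D(\Q)$ are the walls $\big((n,0),\pi^{-1}(W)\big)$, where $(n,W)$ runs over the walls of $\D(\Q^\dagger)$.
\end{thm}

Replacing the vertical walls by an equivalent collection changes no path-ordered product, so we assume that they are exactly these.

For general $P\in\RR^{r-1}$, the line $\pi^{-1}(P)$ misses every vertical wall and every rational subspace of codimension $2$. Let $a_n(P)$ be the number of slanted walls with normal $(n,1)$ which meet this line, and put
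\[ T_P=\sum_{n\in\NN^{r-1}}a_n(P)\,y^n. \]

\begin{prop}\label{prop: first}
The series $T_P$ form the theta family of $\Q^\dagger$ for $\theta$.
\end{prop}

\begin{proof}
Fix $k$, and work modulo $I=(y_r^2)+(y_1,\dots,y_r)^k$. Discard the walls whose normal $\nu$ has $y^\nu\in I$. Finitely many walls remain, and each is vertical or slanted.

\emph{Step 1: a vertical path.} Travel up the line $\pi^{-1}(P)$, from below all the slanted walls to above them. Each crossing goes from red to green, and
\[ E_{(n,1)}^{-1}(x_r^{-1})=x_r^{-1}\big(1+\hy_r\,\hy^{\,(n,0)}\big). \]
Modulo $y_r^2$, the automorphism $E_{(n,1)}^{-1}$ fixes every multiple of $y_r$. The contributions of the crossings therefore add, and the path-ordered product sends
\begin{equation}\label{eq: vertical}
x_r^{-1}\longmapsto x_r^{-1}\big(1+\hy_r\,T_P(\hy_1,\dots,\hy_{r-1})\big).
\end{equation}

\emph{Step 2: property (T1).} Let $\gamma$ be a path in $\RR^{r-1}$ between general points $P$ and $P'$, which is transverse to the remaining walls of $\D(\Q^\dagger)$. For large $S$, the lift $\gamma\times\{S\}$ lies on the green side of all the slanted walls, and the lift $\gamma\times\{-S\}$ lies on their red side. By Theorem \ref{thm: pullback}, both lifts cross exactly the pullbacks of the walls crossed by $\gamma$. So they have the same path-ordered product $\mathfrak q$. It fixes $x_r^{-1}$, because every $E_{(n,0)}$ does.

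We can travel from $(P,-S)$ to $(P',S)$ by going up and then across, or by going across and then up. Consistency and \eqref{eq: vertical} give
\begin{equation}\label{eq: square}
\mathfrak q\big(x_r^{-1}\hy_r\,T_P(\hy)\big)\equiv x_r^{-1}\hy_r\,T_{P'}(\hy)\pmod I.
\end{equation}
By \eqref{eq: proj}, the $x$-exponent of $x_r^{-1}\hy_r\,\hy^{\,(n',0)}$ projects to $\theta+\B^\dagger n'$. Hence $E_{(n,0)}$ multiplies this monomial by
\[ \big(1+\hy^{\,(n,0)}\big)^{n\cdot(\theta+\B^\dagger n')/\gcd(n)}. \]
This is the same rule by which the automorphism $E_n$ of $\Q^\dagger$ acts on the monomial $x^\theta\,\hy^{\,n'}$ of $\Q^\dagger$. Thus \eqref{eq: square} is (T1) for $\Q^\dagger$, modulo terms of degree at least $k-1$. Since $k$ is arbitrary, (T1) holds.

\emph{Step 3: property (T2) and the constant term.} Fix $n\in\NN^{r-1}$. The map $\pi$ restricts to a linear isomorphism from $(n,1)^\perp$ to $\RR^{r-1}$. As $\B$ is skew-symmetric, the point $\B(n,1)$ lies in $(n,1)^\perp$. By \eqref{eq: proj}, it is the point of this hyperplane over $\theta+\B^\dagger n$.

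By Theorem \ref{thm: DQ}, the non-initial walls with normal $(n,1)$ are finitely many closed cones, and none contains $\B(n,1)$. Their projections therefore miss a neighborhood of $\theta+\B^\dagger n$. On this neighborhood, $a_n(P)=0$ if $n\neq0$, which is (T2).

If $n=0$, the initial wall $(e_r,e_r^\perp)$ gives $a_0(P)=1$ on this neighborhood. By Step 2, the constant term $a_0(P)$ is independent of $P$, so it always equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: slice}]
By Theorem \ref{thm: g2r}, some $g$-seed has $g$-vectors $-e_1,\dots,-e_r$. By Theorem \ref{thm: transport}, any path from $\RR_{<0}^r$ to $\RR_{>0}^r$ then sends $x_r^{-1}$ to $x_r^{-1}F_{\Q,-e_r}(\hy)$. The path need not come from a sequence of mutations, so we are free to choose a convenient one.

Work modulo $I$ as above. Take general points $P_-\in\RR_{<0}^{r-1}$ and $P_+\in\RR_{>0}^{r-1}$, and a large $S$. First travel at height $-S$ from $(P_-,-S)$ to $(P_+,-S)$. This crosses only vertical walls, so it fixes $x_r^{-1}$. Then travel straight up to $(P_+,S)$. By \eqref{eq: vertical},
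\[ x_r^{-1}F_{\Q,-e_r}(\hy)\equiv x_r^{-1}\big(1+\hy_r\,T_{P_+}(\hy)\big)\pmod I. \]
Proposition \ref{prop: first} says that $T_{P_+}=T_{\Q^\dagger,\theta}$. The monomials $\hy^{\,n}$ are linearly independent and $k$ is arbitrary, so the theorem follows.
\end{proof}

\subsection{Theta functions in rank $2$}\label{section: rank2proof}

\begin{proof}[Proof of Lemma \ref{lemma: rank2}]
For $\Q_c$ we have $\B(i,j)=(-cj,ci)$. A non-initial wall with normal $(i,j)$ does not contain this point, so it is the ray through $(j,-i)$. All non-initial walls therefore lie in the closed fourth quadrant.

By (T1), the theta family for $\theta=(p,-q)$ is constant on each of the first three open quadrants. Call its values there $T_{\mathrm I}$, $T_{\mathrm{II}}$ and $T_{\mathrm{III}}$. Passing from the third quadrant to the second applies $E_{e_2}^{-1}$, and passing from the second to the first applies $E_{e_1}^{-1}$.

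The monomial $x^\theta\hy_1^{\,i}\hy_2^{\,j}$ has $x$-exponent $(p-cj,\,ci-q)$. Since $0<p,q<c$, condition (T2) tells us that $y_1^iy_2^j$ does not occur
\begin{enumerate}
\item in $T_{\mathrm I}$, when $i\geq1$ and $j=0$;
\item in $T_{\mathrm{II}}$, when $i\geq1$ and $j\geq1$;
\item in $T_{\mathrm{III}}$, when $i=0$ and $j\geq1$.
\end{enumerate}

By (3), $T_{\mathrm{III}}(0,y_2)=1$. The automorphism $E_{e_2}^{-1}$ preserves the degree in $y_1$ and multiplies $x^\theta$ by $(1+\hy_2)^q$. Hence $T_{\mathrm{II}}(0,y_2)=(1+y_2)^q$. By (2), for $j\geq1$ the coefficient of $y_2^j$ in $T_{\mathrm{II}}$ is then the constant $\binom qj$.

The automorphism $E_{e_1}^{-1}$ preserves the degree in $y_2$ and multiplies $x^\theta\hy_2^{\,j}$ by $(1+\hy_1)^{cj-p}$. So for $j\geq1$, the coefficient of $y_2^j$ in $T_{\mathrm I}$ is $\binom qj(1+y_1)^{cj-p}$. For $j=0$ it is $1$, by (1).
\end{proof}

\end{document}
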